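\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm-main}{Theorem~\ref{thm:main}}
\newtheorem*{thm-core}{Theorem~\ref{thm:core}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathsf{B}}
\DeclareMathOperator{\area}{area}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof that the hyperbolic plane has no\\ primitive substitutive tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'edaride and Hilion showed that a primitive topological substitution
never generates a tiling of the hyperbolic plane $\Hyp^2$.
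We give a short elementary proof of their theorem.
It rests on a count of faces, made one type at a time, and on the fact that
the map $x+iy\mapsto x+iy/2$ doubles hyperbolic area.
The same two facts show that every substitutive tiling of $\Hyp^2$
has a tile whose iterates all have empty core.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T$ be a finite set of polygons, regarded as cell complexes with no
metric. A topological substitution $\sigma$, in the sense of B\'edaride and
Hilion \cite{BH}, replaces each of them by a disc made of copies of these
polygons, in such a way that the replacement can be repeated.
Starting from a suitable polygon $T$, one gets nested discs
$T\subset\sigma(T)\subset\sigma^2(T)\subset\cdots$ whose union is a plane.
A tiling is substitutive when its cell structure arises in this way.
The faces of a disc which meet its boundary form its thick boundary, and the
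other faces form its core. Primitivity requires that, for some $k$, every
polygon of $\T$ appear in the core of the $k$-th iterate of every polygon.
Precise definitions are given in Sections~\ref{sec:subst} and~\ref{sec:prim}.

The familiar substitutive tilings of the Euclidean plane are built with an
expanding homothety; see \cite{BHJ} for a comparison of several notions of
substitution. The hyperbolic plane $\Hyp^2$ has no such homothety, but a
topological substitution does not call for one. This led B\'edaride and Hilion
to ask whether $\Hyp^2$ has substitutive tilings. They constructed a
non-primitive example, and their main result \cite[Theorem~7.1]{BH} is the
following.

\begin{thm-main}[B\'edaride--Hilion]
No substitutive tiling of the hyperbolic plane $\Hyp^2$ is primitive.
\end{thm-main}

Their proof is the only one we know of. It estimates the thick boundary of
$\sigma^n(T)$ in a norm given by the Perron--Frobenius theorem. It then shows
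that no iterate is disconnected by the removal of one tile, in order to arrange
the faces of the thick boundary in a cycle, and draws a piecewise geodesic
loop through them. By means of a packing estimate, a simple closed curve
surrounding an earlier iterate is extracted from this loop. Finally the
isoperimetric inequality for curves in $\Hyp^2$ is invoked.

\medskip

We keep from \cite{BH} the idea of comparing $\sigma^n(T)$ with its thick
boundary, and we dispense with all the steps just listed. Two observations
are enough.
\begin{itemize}
\item If faces are counted one type at a time, the proportion lying in the
thick boundary visibly decays at a geometric rate
(Lemma~\ref{lem:count}). No eigenvector is needed.
\item In the upper half-plane, the map $x+iy\mapsto x+iy/2$ doubles areas and
moves points by only $\log 2$. The area gained by a patch must therefore lie
near its thick boundary, which forces that proportion to stay bounded below
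(Lemma~\ref{lem:double}). No curve has to be constructed.
\end{itemize}

The principle behind the second observation is classical. It is a form of the
divergence argument for linear isoperimetric inequalities in negative
curvature (compare Yau \cite{Yau}), and it can be seen in the binary tiling of
$\Hyp^2$, where each tile sits on top of two others. Doubling with bounded
displacement is also a standard sign of non-amenability: see Block and
Weinberger \cite{BW}, and Gromov's doubling condition in \cite{CGH}.
In the neighbouring setting of finite subdivision rules, Cannon, Floyd and
Parry \cite{CFP} proved that expansion complexes have polynomial growth when
the valence is bounded and the mesh approaches $0$. This is another obstruction
to hyperbolic geometry, but Theorem~\ref{thm:main} makes no assumption on the
mesh. None of these results is used below.

The two lemmas also say something about non-primitive substitutions. The
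example of \cite{BH} has two tiles whose iterates never acquire a core, and we
show that such a tile is unavoidable. We have not found this statement in the
literature.

\begin{thm-core}
If a tiling of $\Hyp^2$ is generated by a topological substitution $\sigma$,
then it has a tile of some type $S$ such that the core of $\sigma^n(S)$ is
empty for every $n$.
\end{thm-core}

Section~\ref{sec:subst} recalls the definitions. The faces are counted in
Section~\ref{sec:prim}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:hyp}. Section~\ref{sec:nonprim}, which is not needed for
Theorem~\ref{thm:main}, contains the proof of Theorem~\ref{thm:core}.

\section{Topological substitutions and tilings}\label{sec:subst}

In this section we recall the notions of \cite[Sections 2, 4 and 5]{BH} that
we need.

\subsection{Patches and substitutions}

Fix a finite set $\T=\{T_1,\dots,T_d\}$ of topological polygons.
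A {\bf patch} is a finite $2$-complex $P$, homeomorphic to a closed disc, in
which each closed face is identified by a cellular homeomorphism with some
$T_i$, called its {\bf type}. We write $\partial P$ for the boundary circle of
$P$ and $|P|$ for its number of faces. The {\bf thick boundary} $\B(P)$ is the
set of closed faces which meet $\partial P$ (equivalently, which contain a
vertex of $\partial P$). The remaining faces form the {\bf core} of $P$.

Suppose that we are given, for each $j$, a patch $\sigma(T_j)$ and a
homeomorphism $T_j\to\sigma(T_j)$ sending vertices to vertices.
From a patch $P$ we form $\sigma(P)$ by replacing each face $f$, of type $T_j$
say, by a copy $\sigma(f)$ of $\sigma(T_j)$, and gluing these copies edge to
edge as the faces were glued in $P$. This is possible when each interior edge of
$P$ is cut into the same number of edges from both sides. There is then a
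homeomorphism $P\to\sigma(P)$ which maps each face $f$ onto $\sigma(f)$.
We call the faces of $\sigma(f)$ the {\bf children} of $f$.

\begin{defn}
The rule $\sigma$ is a {\bf topological substitution} if this construction can
be repeated indefinitely from every $T_j$, and if at least one of the resulting
patches $\sigma^n(T_j)$ has non-empty core.
\end{defn}

A power $\sigma^k$, $k\geq1$, is again a topological substitution, with iterates
$\sigma^{kn}(T_j)$.

\begin{rem}\label{rem:child}
Let $g$ be a child of a face $f$ of $P$. Then, as is also observed in \cite{BH},
$$g\in\B(\sigma(P))\quad\Longrightarrow\quad
f\in\B(P)\ \text{ and }\ g\in\B(\sigma(f)).$$
Indeed, a point of $g\cap\partial\sigma(P)$ is the image of a point of
$f\cap\partial P$, and $f\cap\partial P\subseteq\partial f$.
\end{rem}

\subsection{Substitutive tilings}

Let $T\in\T$, and suppose that the core of $\sigma(T)$ has a face of type $T$.
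Identifying $T$ with this face makes each $\sigma^n(T)$ a subcomplex of
$\sigma^{n+1}(T)$. The union of these patches is denoted by $\sigma^\infty(T)$.

A {\bf tiling} of $\Hyp^2$ is a covering by compact sets, its {\bf tiles}, each
the closure of its interior, whose interiors are pairwise disjoint.

\begin{defn}
A tiling of $\Hyp^2$ is {\bf substitutive}, and {\bf generated} by $\sigma$, if
its tiles are the closed faces of a cell decomposition of $\Hyp^2$ isomorphic
to some $\sigma^\infty(T)$, and faces of the same type correspond to isometric
tiles.
\end{defn}

In this situation we identify $\sigma^\infty(T)$ with $\Hyp^2$. The tiles are
not assumed to be geodesic polygons, and no regularity is asked of their edges.

\section{Primitive substitutions}\label{sec:prim}

In this section we show that the thick boundary of $\sigma^n(T)$ is a vanishing
part of $\sigma^n(T)$. The property we use is the following:
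\begin{equation}\label{eq:star}
\text{for all $i,j$, the core of $\sigma(T_j)$ has a face of type $T_i$.}
\tag{$*$}
\end{equation}

\begin{defn}
A topological substitution is {\bf primitive} if one of its powers satisfies
\eqref{eq:star}. A substitutive tiling is {\bf primitive} if it is generated by
a primitive substitution.
\end{defn}

In \cite[Definition~6.4]{BH}, this power must also satisfy a non-separation
condition. We omit that condition, which can only strengthen
Theorem~\ref{thm:main}.

\begin{lem}\label{lem:count}
If $\sigma$ satisfies \eqref{eq:star}, there is $\theta\in[0,1)$ such that, for
all $T\in\T$ and $n\geq1$,
$$|\B(\sigma^n(T))|\leq\theta^n\,|\sigma^n(T)|.$$
\end{lem}

\begin{proof}
Let $m_{ij}$ be the number of faces of type $T_i$ in $\sigma(T_j)$. Put
$\theta=1-1/\max_{i,j}m_{ij}$, so that $m_{ij}-1\leq\theta m_{ij}$ for all $i,j$.
Let $t_n(i)$ and $b_n(i)$ be the numbers of faces of type $T_i$ in
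$\sigma^n(T)$ and in $\B(\sigma^n(T))$. It suffices to show that
$b_n(i)\leq\theta^n t_n(i)$ for each $i$. For $n=0$ we have $b_0=t_0$.

A face of type $T_j$ in $\sigma^n(T)$ has $m_{ij}$ children of type $T_i$.
By Remark~\ref{rem:child}, none of them is in $\B(\sigma^{n+1}(T))$ unless the
face is in $\B(\sigma^n(T))$, and in that case at most $m_{ij}-1$ of them are,
by \eqref{eq:star}. Hence, by induction,
\[
b_{n+1}(i)\;\leq\;\sum_j(m_{ij}-1)\,b_n(j)
\;\leq\;\theta^{n+1}\sum_j m_{ij}\,t_n(j)
\;=\;\theta^{n+1}\,t_{n+1}(i).\qedhere
\]
\end{proof}

\section{Primitive tilings of the hyperbolic plane}\label{sec:hyp}

This section is devoted to the theorem of B\'edaride and Hilion.

\begin{thm}\label{thm:main}
No substitutive tiling of the hyperbolic plane $\Hyp^2$ is primitive.
\end{thm}

\subsection{Doubling the area}

We work in the half-plane $\{x+iy: y>0\}$, with length element $|dz|/y$ and
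area element $dx\,dy/y^2$. Let
$$\phi(x+iy)=x+iy/2.$$
The vertical segment from $z$ to $\phi(z)$ has length
$\int_{y/2}^{y}dt/t=\log2$. Moreover $\phi$ doubles areas, since it divides
$dx\,dy$ by $2$ and $y^2$ by $4$.

\begin{lem}\label{lem:double}
For every substitutive tiling of $\Hyp^2$ there is $c>0$ such that each patch
$P$ which is a subcomplex of the tiling satisfies
$$|\B(P)|\geq c\,|P|.$$
\end{lem}

\begin{proof}
There are finitely many tiles up to isometry, so their diameters are at most
some $D$ and their interiors have area at least some $a>0$. For each
$f\in\B(P)$, choose a closed ball $U_f$ of radius $D+\log2$ centered at a point
of $f$. These balls all have the same area $A$.

Let $z\in P$. If $\phi(z)\notin P$, the vertical segment from $z$ to $\phi(z)$
leaves the disc $P$. It therefore meets $\partial P$, hence some $f\in\B(P)$,
and so $\phi(z)\in U_f$. Thus
$$\phi(P)\subseteq P\cup\bigcup_{f\in\B(P)}U_f .$$
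Taking areas gives $2\area(P)\leq\area(P)+A\,|\B(P)|$. Hence
$a\,|P|\leq\area(P)\leq A\,|\B(P)|$, and we can take $c=a/A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Suppose that a primitive substitution $\sigma$ generates a tiling of $\Hyp^2$,
with complex $\sigma^\infty(T)$. Choose $k$ such that $\sigma^k$ satisfies
\eqref{eq:star}. Lemma~\ref{lem:double}, and Lemma~\ref{lem:count} applied to
$\sigma^k$, give
$$0<c\leq\frac{|\B(\sigma^{kn}(T))|}{|\sigma^{kn}(T)|}\leq\theta^n
\qquad\text{for all }n\geq1.$$
This is impossible, since $\theta<1$.
\end{proof}

\section{Non-primitive tilings of the hyperbolic plane}\label{sec:nonprim}

The tiling of $\Hyp^2$ by regular heptagons in \cite[Section~9.2]{BH} is
generated by a substitution on three types $A$, $B$, $C$, and the iterates of
$B$ and $C$ have empty core. In this section we show that every example has
this feature.

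\begin{thm}\label{thm:core}
If a tiling of $\Hyp^2$ is generated by a topological substitution $\sigma$,
then it has a tile of some type $S$ such that the core of $\sigma^n(S)$ is
empty for every $n$.
\end{thm}

\begin{proof}
Let $\sigma^\infty(T)$ be the complex of the tiling. A face of type $S$ in
$\sigma^m(T)$ gives a copy of $\sigma^n(S)$ in $\sigma^{m+n}(T)$. We may
therefore discard the types which do not occur in the tiling, and then all the
patches $\sigma^n(S)$, $S\in\T$, occur in it.

Suppose that every $S\in\T$ has an iterate with non-empty core. By
Remark~\ref{rem:child}, the children of a face of the core lie in the core of
the next iterate. So $\sigma^n(S)$ has non-empty core for all $S$ and all large
$n$.

Let $L_n(S)$ be the set of types occurring in $\sigma^n(S)$. The map $L_n$
determines $L_{n+1}$ and has finitely many possible values, so the sequence
$(L_n)$ is eventually periodic. Take for $k$ a large multiple of its period.
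Then $L_{2k}=L_k$, and every $\sigma^k(S)$ has non-empty core. Choose $S_0$ so
that $\T_0=L_k(S_0)$ has as few elements as possible. For $S\in\T_0$ we have
$L_k(S)\subseteq L_{2k}(S_0)=\T_0$, and hence $L_k(S)=\T_0$ by minimality.

It follows that $\sigma^{2k}$ restricts to a substitution on $\T_0$. This
restriction satisfies \eqref{eq:star}. Indeed, if $S\in\T_0$ and $f$ is a face
of the core of $\sigma^k(S)$, then $\sigma^k(f)$ contains every type of $\T_0$
and lies in the core of $\sigma^{2k}(S)$. For $S\in\T_0$,
Lemma~\ref{lem:count} now gives
$|\B(\sigma^{2kn}(S))|/|\sigma^{2kn}(S)|\to0$, which contradicts
Lemma~\ref{lem:double}.
\end{proof}

\end{document}
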